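\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Necessary and sufficient conditions in the central limit theorem for local empirical processes near boundaries of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
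We characterize the sequences of classes of sets for which the local empirical process near a boundary satisfies the uniform central limit theorem. The boundary may be any compact set of probability zero. The criterion is deterministic: it consists of a Gaussian condition and a bracketing condition for tuples of points. Given the Gaussian condition, the Vapnik--Chervonenkis dimension may grow like $\sqrt{k}/\log k$, where $k$ is the effective sample size, and this order is optimal. Validity of the theorem for all bandwidths is characterized by a shattering probability. The limit is identified for rectifiable boundaries, including those of all bounded Lipschitz domains.
\end{abstract}

\section{Introduction}\label{sec1}

Consider a sample $X_1,\dots,X_n$ of independent random vectors in $\R^d$ with common law $P$, and let $\Psi_n(D)$ be the number of observations in the Borel set $D$. Fix a non-empty compact set $F$ with $P(F)=0$. The case to keep in mind is the boundary $F=\partial K$ of a region $K$. Put
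\[
V_\varepsilon=\{z\in\R^d:\dist(z,F)\le\varepsilon\}
\]
and, for bandwidths $\varepsilon_n\to0$,
\[
V_n=V_{\varepsilon_n},\qquad a_n=P(V_n),\qquad k_n=na_n,\qquad P_n=P(\cdot\cap V_n)/a_n .
\]
Then $a_n\to0$. We always assume that $k_n\to\infty$. For non-empty classes $\cA_n$ of Borel subsets of $V_n$, the \emph{local empirical process} is
\begin{equation}\label{lep}
z_n(A)=k_n^{-1/2}[\Psi_n(A)-k_nP_n(A)],\qquad A\in\cA_n .
\end{equation}
Typically $\cA_n$ consists of the sets $K'\triangle K\subset V_n$, with $K'$ running through a family of competitors of $K$.

Einmahl and Khmaladze \cite{EK} proved that (\ref{lep}) converges to a Brownian motion indexed by the class $\cB$ of derivatives of the sets in $\cA_n$. In their theorems $K$ is a convex body and $P$ has a density with one-sided boundary values. In addition, both $\cA_n$ and $\cB$ must satisfy a bracketing integral condition, or both must have bounded Vapnik--Chervonenkis (VC) dimension.

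Our main result, Theorem \ref{th1}, replaces these sufficient conditions by conditions that are \emph{necessary and sufficient}, for every $F$, every $P$ and every sequence of bandwidths as above. The decisive scale is $P_n(A\triangle A')\asymp k_n^{-1/2}$. Above it, what is needed is exactly the equicontinuity of Brownian motion. Below it, what is needed is a form of bracketing in which one covers tuples of points instead of single points. Neither condition involves $\cB$.

Theorem \ref{th2} gives the optimal growth rate of the VC dimension, and Theorem \ref{th3} gives a combinatorial criterion for validity at all bandwidths. We also treat the non-convex sets $K$ proposed in \cite[Remark 2]{EK}. The total variation convergence on which \cite{EK} rests can fail even for $C^1$ boundaries, but a weak form of it suffices.

Derivatives of sets were introduced in \cite{K07}, and Poisson limits were obtained in \cite{KW08}. Khmaladze and Weil \cite{KW14} extended differentiation in measure to closed sets whose support measures satisfy integrability conditions. General sufficient conditions for triangular arrays are given in \cite{A87,AGOZ}.

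For one fixed class of sets and one fixed law, the Donsker property was characterized by Gin\'e and Zinn \cite{GZ} and Talagrand \cite{T88}. The class must be pregaussian, and the logarithm of its number of traces on the sample must be $o_P(\sqrt n)$; the second condition may be replaced by the same bound on the size of the largest shattered subsample. These are the closest precedents, and the cut at $k_n^{-1/2}$ comes from \cite{GZ}. Neither form of their criterion remains an equivalence for (\ref{lep}); see Remark \ref{rem2}. Talagrand \cite[Theorem 6.8.3]{T21} describes suprema of general empirical processes through the existence of a splitting into a chaining part and a positive part; our splitting is explicit. That positive processes indexed by sets are controlled by small covers is due to Talagrand \cite{T06}. We prove the version we need by the minimal fragments of Park and Pham \cite{PP}.

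Section \ref{sec2} gives the statistical background and Section \ref{sec3} the geometry. The theorems and two examples are in Section \ref{sec4}, and Section \ref{sec5} contains the proofs.

\section{Statistical motivation}\label{sec2}

Two uses of (\ref{lep}) are described in \cite{EK}. In the change set problem, the log-likelihood ratio of $K'$ against $K$ is a sum over the observations in $K'\triangle K$. In excess mass estimation, the estimator maximizes a local empirical process with drift, at bandwidths of order $n^{-1/3}$; see Berthet and Einmahl \cite{BE}.

In both problems the statistician chooses the competitors $K'$, and will often admit more of them as $n$ grows. One then needs to know how rich the family may become before the Gaussian approximation breaks down. An entropy integral cannot decide this, because it charges for details far too fine to be seen by $k_n$ observations. In Example \ref{ex1} the integral is infinite for every $n$, yet the central limit theorem holds at the cube root bandwidth, and we find exactly the bandwidths at which it holds. Moreover, regions in images are seldom convex or twice differentiable, so it is useful to have a limit theory that assumes neither.

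\section{Some geometry and differentiability of classes of sets}\label{sec3}

For $z\notin F$, let $\Pi(z)$ be the lexicographically first point of $F$ nearest to $z$. We use the local magnification map of \cite{K07}, with unsigned distance:
\[
\tau_n(z)=\Bigl(\Pi(z),\frac{z-\Pi(z)}{\|z-\Pi(z)\|},\frac{\|z-\Pi(z)\|}{\varepsilon_n}\Bigr).
\]
It sends $V_n\setminus F$ into the compact space $\Sigma=F\times S^{d-1}\times[0,1]$. Let $Q_n$ be the image of $P_n$. Put $\rho_n(A,A')=P_n(A\triangle A')$, and let $N_n(r)$ be the least number of $\rho_n$-balls of radius $r$, centered in $\cA_n$, that cover $\cA_n$.

Sets may oscillate in a way that $\tau_n$ does not resolve. To record this, as one does with Young measures, we enlarge $\Sigma$ to $\Gamma=\Sigma\times\{0,1\}^{\mathbb N}$. Functions and sets on $\Sigma$ are lifted to $\Gamma$ in the obvious way, and measures are lifted by taking the product with a point mass.

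Let $Q$ be a probability measure on $\Gamma$, and let $\cB$ be a class of Borel subsets of $\Gamma$ that is totally bounded for $\rho(B,B')=Q(B\triangle B')$. We call $\cB$, together with $Q$ and maps $\pi_n:\cA_n\to\cB$, a \emph{derivative} of $(\cA_n)$ if
\begin{align}
&\sup_{B\in\cB}\inf_{A\in\cA_n}\rho(\pi_nA,B)\to0,\label{D1}\\
&\sup_{A,A'\in\cA_n}|P_n(A\cap A')-Q(\pi_nA\cap\pi_nA')|\to0,\label{D2}\\
&\sup_{A\in\cA_n}\Bigl|\int_Ag\circ\tau_n\dd P_n-\int_{\pi_nA}g\dd Q\Bigr|\to0\qquad\text{for all }g\in C(\Sigma).\label{D3}
\end{align}
Under the standing assumptions of \cite[Section 4]{EK}, $Q_n\to Q$ in total variation, and $\{\tau_nA:A\in\cA_n\}$ tends to $\cB$ in Hausdorff distance. So the class $\cB$ of that paper is a derivative in our sense, with $\pi_nA$ a nearly closest member to $\tau_nA$.

By (\ref{D2}), the existence of a derivative implies
\begin{equation}\tag{T}
\limsup_{n\to\infty}N_n(r)<\infty\qquad\text{for every }r>0 .
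\end{equation}
When $Q_n\to Q$ weakly on $\Sigma$ and $B\subset\Sigma$, we write $A_n\to B$ if $\int_{A_n}g\circ\tau_n\dd P_n\to\int_Bg\dd Q$ for all $g\in C(\Sigma)$. This is convergence of measure-function pairs in the sense of \cite{H86}.

\begin{proposition}\label{pr1}
\textup{(i)} Under \textup{(T)}, every subsequence has a further subsequence along which $(\cA_n)$ has a derivative.

\textup{(ii)} Let $Q_n\to Q$ weakly, and let $\cB$ consist of all limits of sequences $A_n\in\cA_n$. Suppose that, for every choice of $A_n\in\cA_n$, each subsequence has a further subsequence converging to a member of $\cB$. Then $\cB$ is a derivative of $(\cA_n)$.
\end{proposition}

We next identify $Q$ and the limit sets. Let $d\ge2$, and write $\mu_d$ for Lebesgue measure and $\nu$ for $(d-1)$-dimensional Hausdorff measure. Suppose that $F$ is covered, up to a $\nu$-null set, by countably many $C^1$ hypersurfaces, and that
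\begin{equation}\label{mink}
\mu_d(V_\varepsilon)/(2\varepsilon)\to\nu(F)\in(0,\infty)\qquad(\varepsilon\to0).
\end{equation}
By \cite[3.2.39]{Fed}, this is so if $\nu(F)>0$ and $F$ is a Lipschitz image of a compact subset of $\R^{d-1}$. The boundary of a bounded Lipschitz domain is an example. Choose a Borel unit normal $\nn(x)$, defined $\nu$-a.e., and identify $(x,t)\in F\times[-1,1]$ with $(x,\sgn(t)\nn(x),|t|)\in\Sigma$.

We say that uniformly bounded Borel functions $f_n$ on $\R^d$ \emph{blow up to} a bounded Borel function $f$ on $F\times\R$ if, for $\nu$-a.e.\ $x\in F$,
\[
f_n(x+\varepsilon_nw)\to f(x,\langle w,\nn(x)\rangle)\qquad\text{in }L^1_{\rm loc}(\mathrm dw).
\]

\begin{proposition}\label{pr2}
Let $F$ be as just described. If $f_n$ blows up to $f$, then for $g\in C(\Sigma)$
\begin{equation}\label{blow}
\frac1{\varepsilon_n}\int_{V_n}f_n\;g\circ\tau_n\dd\mu_d\to\int_F\int_{-1}^1f(x,t)\,g(x,t)\dd t\dd\nu(x).
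\end{equation}
In particular, let $P$ have a bounded density that blows up to $p_+(x)$ for $t>0$ and to $p_-(x)$ for $t<0$, with $c_0=\int_F(p_++p_-)\dd\nu>0$. Then $a_n/\varepsilon_n\to c_0$, and $Q_n$ converges weakly to
\[
\mathrm dQ(x,t)=c_0^{-1}p_\pm(x)\dd\nu(x)\dd t,\qquad t\gtrless0 .
\]
Moreover, $A_n\to B$ whenever $1_{A_n}$ blows up to $1_B$.
\end{proposition}

Bounded densities that are continuous, or of bounded variation \cite[Theorem 3.77]{AFP}, have such one-sided values. Limits of weighted volumes of $V_\varepsilon$ are known; see \cite{V14} and the references there. What we need in addition is the joint behavior of direction, distance and the varying sets.

\begin{remark}\label{rem1}
Weak convergence cannot be strengthened here to convergence in total variation. Let $F$ be the graph of $t\mapsto\int_0^tb(s)\dd s$, $0\le t\le1$, for a typical Brownian path $b$. By scaling, Blumenthal's law and Fubini's theorem, $h^{-2}\int_0^h(b(t+s)-b(t))\dd s$ is unbounded above and below as $h\downarrow0$, for a.e.\ $t$. So the points at which a disc touches this $C^1$ curve from one side form a $\nu$-null set. That set contains the range of $\Pi$. Hence every $Q_n$ is singular to $Q$, and the first support measure, used in \cite{KW14}, vanishes.
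\end{remark}

\section{Main results}\label{sec4}

From now on $F$ and $P$ are again arbitrary, as in Section \ref{sec1}. We follow \cite{EK} in taking all suprema that occur to be measurable. For countable classes this is automatic.

Suppose that $(\cA_n)$ has a derivative, and let $W$ be the centered Gaussian process on $\cB$ with covariance $Q(B\cap B')$. We say that \emph{the central limit theorem holds} if $W$ has a version with bounded, uniformly $\rho$-continuous paths, and this version can be coupled with the sample, for each $n$, so that
\begin{equation}\label{clt}
\sup_{A\in\cA_n}|z_n(A)-W(\pi_nA)|\stackrel{P}{\to}0 .
\end{equation}
This is the property from which the continuous mapping theorem is derived in \cite{EK}. It gives, for instance, $\sup_{\cA_n}|z_n|\stackrel{d}{\to}\sup_{\cB}|W|$. The formulation (a), (b) of \cite{EK}, which also involves an auxiliary empirical process on $\tau_n^{-1}\cB$, is characterized in Corollary \ref{cor1}.

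If no derivative is given, we say that \emph{the central limit theorem holds along subsequences} when every subsequence has a further one along which a derivative exists and the central limit theorem holds.

Let $W_n$ be Brownian motion with covariance $P_n(A\cap A')$. For $\eta>0$, fix any maximal subclass $\cN_n(\eta)$ of $\cA_n$ whose members are at mutual $\rho_n$-distance greater than $\eta k_n^{-1/2}$. The \emph{Gaussian condition} is that, for every $\eta>0$,
\begin{equation}\tag{G}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\E\sup\{|W_n(A)-W_n(A')|:A,A'\in\cN_n(\eta),\ \rho_n(A,A')\le\delta\}=0 .
\end{equation}

The finer scales are described by
\[
\cD_n(\eta)=\{A\triangle A':A,A'\in\cA_n,\ \rho_n(A,A')\le\eta k_n^{-1/2}\}.
\]
Call symmetric measurable sets $G_j\subset V_n^j$, $1\le j\le m$, an \emph{$m$-cover} of $\cD_n(\eta)$ if, for each $D\in\cD_n(\eta)$, every $(x_1,\dots,x_m)\in D^m$ has a subtuple in some $G_j$. Define
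\[
\beta_n(m,\eta)=\inf\sum_{j=1}^m\frac{k_n^j}{j!}P_n^j(G_j),
\]
where the infimum runs over all $m$-covers. Ordinary upper brackets $U_i$ for $\cD_n(\eta)$ give the special cover $G_m=\bigcup_iU_i^m$. The \emph{bracketing condition for tuples} is
\begin{equation}\tag{B}
\text{for every }\theta>0\text{ there is an }\eta>0\text{ with }\beta_n\bigl(\lceil\theta\sqrt{k_n}\rceil,\eta\bigr)\to0 .
\end{equation}
It has a probabilistic counterpart, which rules out crowding of the sample in small differences:
\begin{equation}\tag{C}
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\frac{H_n(\eta)}{\sqrt{k_n}}=0,\qquad\text{where }H_n(\eta)=\E\sup_{D\in\cD_n(\eta)}\Psi_n(D).
\end{equation}

\begin{theorem}\label{th1}
Conditions \textup{(B)} and \textup{(C)} are equivalent, and the following statements hold.

\textup{(i)} If $(\cA_n)$ has a derivative, then the central limit theorem holds if and only if \textup{(G)} and \textup{(B)} hold.

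\textup{(ii)} For arbitrary classes, the central limit theorem holds along subsequences if and only if \textup{(T)}, \textup{(G)} and \textup{(B)} hold.
\end{theorem}

\begin{corollary}\label{cor1}
Under the standing assumptions of \cite[Section 4]{EK}, without any entropy or VC condition, statements \textup{(a)} and \textup{(b)} of that paper both hold if and only if the classes $\cA_n\cup\tau_n^{-1}\cB$ satisfy \textup{(G)} and \textup{(B)}.
\end{corollary}

Let $N_{[\,],n}(r)$ be the least number of brackets $[\underline A,\overline A]$ with $P_n(\overline A\setminus\underline A)\le r$ that cover $\cA_n$. In the next result the entropy integral is truncated, and brackets enter at one scale only.

\begin{corollary}\label{cor2}
Conditions \textup{(T)} and \textup{(G)} hold if
\begin{equation}\label{trunc}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\int_{\eta k_n^{-1/4}}^\delta\sqrt{\log N_n(x^2)}\dd x=0\qquad\text{for every }\eta>0 .
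\end{equation}
Condition \textup{(B)} holds if
\begin{equation}\label{one}
\limsup_{n\to\infty}k_n^{-1/2}\log N_{[\,],n}(\eta k_n^{-1/2})=o(\log(1/\eta))\qquad(\eta\downarrow0).
\end{equation}
\end{corollary}

The bracketing condition of \cite{EK} on $\cA_n$ is $\lim_{\delta\downarrow0}\limsup_n\int_0^\delta(\log N_{[\,],n}(x^2))^{1/2}\dd x=0$. It implies (\ref{trunc}) and, since the integrand is monotone, it makes the left side of (\ref{one}) zero. Hence Theorem 1 of \cite{EK} follows from the two corollaries, and its second entropy condition is not needed for (\ref{clt}).

Recall that a class \emph{shatters} $x_1,\dots,x_m$ if every subset of $\{1,\dots,m\}$ equals $\{i:x_i\in A\}$ for some $A$ in the class. The VC dimension is the largest $m$ for which this can happen.

\begin{theorem}\label{th2}
\textup{(i)} If the VC dimension of $\cA_n$ is $O(\sqrt{k_n}/\log k_n)$, then \textup{(B)} holds. If such classes have a derivative, the central limit theorem is therefore equivalent to \textup{(G)}.

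\textup{(ii)} Let $P$ have no atoms, and let $t_n$ be positive integers with $t_n\log k_n/\sqrt{k_n}$ unbounded. Then there are classes $\cA_n$ of VC dimension at most $t_n$ that have a derivative and satisfy \textup{(G)}, but for which the central limit theorem fails.
\end{theorem}

Bounded VC dimension implies (\ref{trunc}), by \cite[Theorem 2.6.4]{VW}. So Theorem 2 of \cite{EK} is included too.

Now let a class $\cA_\varepsilon$ of subsets of $V_\varepsilon$ be given for each $\varepsilon>0$, and assume $P(V_\varepsilon)>0$. Define $P_\varepsilon$, $\rho_\varepsilon$, $N_\varepsilon$ and $W_\varepsilon$ as before. Let $q_\varepsilon(m)$ be the probability that $\cA_\varepsilon$ shatters $m$ independent points with law $P_\varepsilon$.

\begin{theorem}\label{th3}
The central limit theorem for $(\cA_{\varepsilon_n})$ holds along subsequences for every sequence $\varepsilon_n\to0$ with $k_n\to\infty$ if and only if $\limsup_{\varepsilon\to0}N_\varepsilon(r)<\infty$ for all $r>0$,
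\begin{equation}\label{G0}
\lim_{\delta\downarrow0}\limsup_{\varepsilon\to0}\E\sup\{|W_\varepsilon(A)-W_\varepsilon(A')|:A,A'\in\cA_\varepsilon,\ \rho_\varepsilon(A,A')\le\delta\}=0
\end{equation}
and
\begin{equation}\label{S}
m\,q_\varepsilon(m)^{1/m}\to0\qquad\text{as }m\to\infty\text{ and }\varepsilon\to0\text{ jointly}.
\end{equation}
In that case the central limit theorem holds for each such sequence that has a derivative.
\end{theorem}

In (\ref{G0}) a separable version of $W_\varepsilon$ is meant. Theorem \ref{th3} is the counterpart, for varying classes and laws, of the theorem of \cite{T88}.

\begin{remark}\label{rem2}
For a single sequence of bandwidths, the classical conditions cannot replace (B). The classes constructed for Theorem \ref{th2}(ii) have VC dimension $o(\sqrt{k_n})$. So smallness of the shattered subsamples is not sufficient.

In the other direction, split $V_n$ into $\lceil k_n^3\rceil$ cells of equal probability, and let $\cA_n$ consist of the unions of at most $t_n=\lceil\sqrt{k_n}/\log k_n\rceil$ cells. Then $\{\emptyset\}$ is a derivative and $\cN_n(\eta)$ is eventually a singleton, so the central limit theorem holds by Theorem \ref{th2}(i). With probability tending to one, the observations in $V_n$ occupy distinct cells. The logarithm of the number of traces is then at least $\log\binom{\Psi_n(V_n)}{t_n}=(\frac12+o_P(1))\sqrt{k_n}$. So the trace condition is not necessary.
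\end{remark}

\begin{example}\label{ex1}
Let $K$ be the unit disc, let $P$ be uniform on $[-2,2]^2$, and fix $0<\alpha<1$. Let $\cA_n$ consist of the sets $K'\triangle K$, where $K'$ is star-shaped with radial function
\[
1+\varepsilon_nf+\varepsilon_n^2g,\qquad\|f\|_{C^2}\le\tfrac12,\quad\|g\|_{C^\alpha}\le\tfrac12 .
\]
The regions between $0$ and $f$ in $\partial K\times[-1,1]$ form a derivative. We claim that
\[
\text{the central limit theorem holds if and only if }n^{1-\alpha}\varepsilon_n^{3-\alpha}\to0 .
\]
Indeed, $\rho_n$ is comparable to the $L^1$ distance between the functions $f+\varepsilon_ng$. The entropy bounds for H\"older balls \cite[Section 8.2]{Dud} give
\[
\log N_{[\,],n}(r)\le Cr^{-1/2}+C(\varepsilon_n/r)^{1/\alpha},\qquad
\log N_n(r)\ge c(\varepsilon_n/r)^{1/\alpha},
\]
the latter for $r\le c\varepsilon_n$. Put $u_n=\varepsilon_n^2k_n^{1-\alpha}\asymp n^{1-\alpha}\varepsilon_n^{3-\alpha}$. The integral in (\ref{trunc}) is $O(\delta^{1/2}+u_n^{1/(4\alpha)})$, and the quantity in (\ref{one}) is $O(k_n^{-1/4}+u_n^{1/(2\alpha)})$. So $u_n\to0$ suffices. If $u_n$ is bounded away from $0$ along a subsequence, then so is $k_n^{-1/2}\log|\cN_n(1)|$, and Lemma \ref{le3} below shows that (G) fails. These classes are not VC, and their bracketing integral is infinite for every $n$.
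\end{example}

\begin{example}\label{ex2}
Let $K$ be the closure of a bounded Lipschitz domain, let $P$ have a bounded, continuous, positive density $p$, and take $A_{n,v}=(K+\varepsilon_nv)\triangle K$, $\|v\|\le1$. If $\|v-v'\|\le\delta$, then $A_{n,v}\triangle A_{n,v'}\subset V_{\delta\varepsilon_n}+\varepsilon_nv$. Hence $N_{[\,],n}(r)\le Cr^{-d}$ for $r\le1$, and Corollary \ref{cor2} applies.

At $\nu$-a.e.\ boundary point, $K$ blows up to a half-space. By Proposition \ref{pr2}, $v_n\to v$ therefore implies $A_{n,v_n}\to B_v$, the region between $t=0$ and $t=\langle v,\nn(x)\rangle$. By Proposition \ref{pr1}(ii) and Theorem \ref{th1}, the central limit theorem holds, with
\[
\E(W(B_v)-W(B_{v'}))^2=\frac{\int_{\partial K}|\langle v-v',\nn\rangle|\,p\dd\nu}{2\int_{\partial K}p\dd\nu}.
\]
If instead $\mu_d(V_\varepsilon)\asymp\varepsilon^\gamma$ for some $\gamma>0$, as for the von Koch snowflake, the same brackets give the central limit theorem along subsequences. We do not identify the limits in that case.
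\end{example}

\section{Proofs}\label{sec5}

\begin{proof}[Proof of Proposition \ref{pr1}]
(i) By (T), we can list sets $A_n^1,A_n^2,\ldots\in\cA_n$ and choose integers $J_l\uparrow\infty$ so that the first $J_l$ sets form a $1/l$-net of $\cA_n$ for $n\ge n_l$. Consider the image of $P_n$ under $z\mapsto(\tau_n(z),(1_{A_n^j}(z))_{j\ge1})$. As $\Gamma$ is compact, these laws converge weakly to some $Q$ along a further subsequence. The sets $B^j=\{(\zeta,y)\in\Gamma:y_j=1\}$ are open and closed, so
\[
P_n(A_n^i\cap A_n^j)\to Q(B^i\cap B^j),\qquad\int_{A_n^j}g\circ\tau_n\dd P_n\to\int_{B^j}g\dd Q .
\]
In particular, $B^1,\dots,B^{J_l}$ is a $1/l$-net of $\cB=\{B^j:j\ge1\}$. Let $l_n\to\infty$ so slowly that $n\ge n_{l_n}$ and both limits are uniform in $i,j\le J_{l_n}$, for each $g$ in a countable dense subset of $C(\Sigma)$. Put $\pi_nA=B^j$, where $A_n^j$ is closest to $A$ among $j\le J_{l_n}$. Then (\ref{D1})--(\ref{D3}) hold.

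(ii) Let $A_n\to B$, and let $g\in C(\Sigma)$ take values in $[0,1]$. Since $|1_B-g|=g+1_B(1-2g)$, and similarly for $A_n$,
\[
\int|1_{A_n}-g\circ\tau_n|\dd P_n\to\int|1_B-g|\dd Q .
\]
The limit can be made arbitrarily small by the choice of $g$. Therefore $A_n\to B$ and $A_n'\to B'$ imply $P_n(A_n\cap A_n')\to Q(B\cap B')$. The same argument shows that
\begin{equation}\label{star}
\int_{B_n}g\dd Q\to\int_Bg\dd Q\ \text{ for all }g\in C(\Sigma)\quad\Longrightarrow\quad\rho(B_n,B)\to0 .
\end{equation}
Take $(g_l)$ dense in the unit ball of $C(\Sigma)$, and put
\[
\kappa_n(A,B)=\sum_l2^{-l}\Bigl|\int_Ag_l\circ\tau_n\dd P_n-\int_Bg_l\dd Q\Bigr| .
\]
The hypothesis allows us to choose $\pi_n$ with $\sup_A\kappa_n(A,\pi_nA)\to0$, which is (\ref{D3}). If $A_n\to B$ along a subsequence, then $\rho(\pi_nA_n,B)\to0$ along it, by (\ref{star}). Thus (\ref{D2}) follows by passing to convergent subsequences.

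Given $B^1,B^2,\ldots\in\cB$, choose $j_n\to\infty$ slowly and $A_n\in\cA_n$ with $\kappa_n(A_n,B^{j_n})\to0$. By the hypothesis and (\ref{star}), $(B^j)$ has a convergent subsequence. So $\cB$ is totally bounded. The infimum in (\ref{D1}) tends to $0$ for each $B$, and hence uniformly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr2}]
Write $\varepsilon=\varepsilon_n$ and fix $0<\theta<1/2$. Choose finitely many disjoint compact sets $F_j\subset F$ and unit vectors $e_j$ with the following properties: $\nu(F\setminus\bigcup F_j)\le\theta$; the set $F_j$ lies in the graph of a $C^1$ function on $e_j^\perp$; and, on $F_j$, the vector $\nn$ is normal to that graph and $\|\nn-e_j\|\le\theta$. On $F_j\times[-1,1]$ put
\[
\chi(x,t)=x+\varepsilon te_j,\qquad\mathrm dm=\langle\nn(x),e_j\rangle\dd\nu(x)\dd t .
\]
For small $\varepsilon$, the map $\chi$ is injective, takes values in $V_n$, and carries $m$ to $\mu_d/\varepsilon$ on its image. By (\ref{mink}), the rest of $V_n$ has volume at most $(C\theta+o(1))\varepsilon$, where $C$ depends only on $F$.

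First we locate $(\Pi,u,s):=\tau_n(\chi(x,t))$. Clearly $\|\Pi-x\|\le2\varepsilon$ and $s\le|t|$. By (\ref{mink}),
\[
\frac1\varepsilon\int_{V_n}\frac{\dist(z,F)}\varepsilon\dd z=\int_0^1\frac{\mu_d(V_\varepsilon)-\mu_d(V_{r\varepsilon})}\varepsilon\dd r\to\nu(F).
\]
Since $\int|t|\dd m\le\nu(F)$, we obtain $\limsup_n\int(|t|-s)\dd m\le C\theta$. The distance function is Lipschitz, with gradient $u$ almost everywhere. By Fubini's theorem, $s(x,t)=\int_0^t\langle u(x,t'),e_j\rangle\dd t'$ for a.e.\ $x\in F_j$. Integration gives
\[
\int(1-|t|)\,\|u-\sgn(t)e_j\|^2\dd m=2\int(|t|-s)\dd m .
\]
By uniform continuity of $g$, it follows that
\begin{equation}\label{geo1}
\lim_{\theta\downarrow0}\limsup_{n\to\infty}\int|g(\tau_n\chi(x,t))-g(x,t)|\dd m=0 .
\end{equation}

Next we show that, for fixed $\theta$,
\begin{equation}\label{geo2}
\int|f_n(\chi(x,t))-f(x,t\langle e_j,\nn(x)\rangle)|\dd m\to0 .
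\end{equation}
Fix $j$, put $e=e_j$, and write $F_j=\gamma(E)$, where $E\subset e^\perp$ and $\gamma(y)=y+\phi(y)e$. In these coordinates $\mathrm dm=\mathrm dy\dd t$. Let $\psi(y,t)=f(\gamma(y),t\langle e,\nn(\gamma(y))\rangle)$ for $y\in E$, and $\psi=0$ otherwise. Replace $y$ by $y+\varepsilon b$ in the integral and average over $b$ in the unit ball of $e^\perp$. Translations of $1_E$ and $\psi$ are continuous in $L^1$. So the contribution of $F_j$ to (\ref{geo2}) equals, up to $o(1)$, a constant times
\[
\int_E\int_{\|b\|\le1}\int_{-1}^1|f_n(\gamma(y+\varepsilon b)+\varepsilon te)-\psi(y,t)|\dd t\dd b\dd y .
\]
For fixed $y$ and $x=\gamma(y)$, the argument of $f_n$ is $x+\varepsilon w$, where
\[
w=b+\bigl(t+\varepsilon^{-1}[\phi(y+\varepsilon b)-\phi(y)]\bigr)e .
\]
The map $(b,t)\mapsto w$ preserves volume, and its range is bounded uniformly in $\varepsilon$. Also $\langle w,\nn(x)\rangle-t\langle e,\nn(x)\rangle$ does not depend on $t$ and tends to $0$ uniformly in $b$. By the blow-up hypothesis and continuity of translations of $f(x,\cdot)$, the integral over $(b,t)$ tends to $0$ for a.e.\ $y$. Dominated convergence proves (\ref{geo2}).

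Finally, $\int|f(x,t\langle e_j,\nn(x)\rangle)-f(x,t)|\dd m\to0$ as $\theta\downarrow0$, by continuity of dilations in $L^1$ and dominated convergence. Moreover $m$ tends to $\mathrm d\nu\dd t$ in total variation. With (\ref{geo1}) and (\ref{geo2}), this proves (\ref{blow}). For the remaining assertions, apply (\ref{blow}) to the density and to its product with $1_{A_n}$.
\end{proof}

We turn to the probabilistic results. Write $k=k_n$; the letters $L$ and $c$ denote positive universal constants. Throughout, $\cF$ is a class of functions with values in $[-1,1]$ that vanish off $V_n$, and $\|\cdot\|_\cF$ is the supremum norm over $\cF$. We extend $z_n$ and $W_n$ linearly to such functions. Let $R_n(f)=k^{-1/2}\sum_{i\le n}\sigma_if(X_i)$, with independent random signs $\sigma_i$.

The symmetrization and contraction inequalities \cite[Lemma 6.3, Theorem 4.12]{LT}, together with $|Pf|\le a_n$, give
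\begin{equation}\label{sym}
\tfrac12\E\|z_n\|_\cF\le\E\|R_n\|_\cF\le2\E\|z_n\|_\cF+\sqrt{a_n},\qquad\E\|R_n\|_{|\cF|}\le2\E\|R_n\|_\cF,
\end{equation}
where $|\cF|=\{|f|:f\in\cF\}$. By \cite[Theorem 11.8]{BLM}, the variance of $\|z_n\|_\cF$ is at most $2\sup_\cF P_nf^2+16k^{-1/2}\E\|z_n\|_\cF$. So, by Chebyshev's inequality,
\begin{equation}\label{med}
\Pb(\|z_n\|_\cF>t)\le\tfrac12\quad\Longrightarrow\quad\E\|z_n\|_\cF\le2t+4\sup_\cF(P_nf^2)^{1/2}+32k^{-1/2}.
\end{equation}
If $\phi$ is a non-decreasing subadditive sequence with $\phi(0)=0$, and $N$ is Poisson with mean $n$, then
\begin{equation}\label{poi}
\phi(n)/2\le\E\phi(N)\le2\phi(n),
\end{equation}
because $\Pb(N\ge n)\ge1/2$ and $\E\lceil N/n\rceil\le2$.

Put $\cF_n(\delta)=\{1_A-1_{A'}:A,A'\in\cA_n,\ \rho_n(A,A')\le\delta\}$ and $\omega_n(\delta)=\E\|z_n\|_{\cF_n(\delta)}$. Consider the condition
\begin{equation}\tag{E}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\omega_n(\delta)=0 .
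\end{equation}
By (\ref{med}), it is equivalent to asymptotic equicontinuity in probability.

\begin{lemma}\label{le1}
If $(\cA_n)$ has a derivative, the central limit theorem is equivalent to \textup{(E)}.
\end{lemma}

\begin{proof}
By (\ref{D2}), $\rho_n(A,A')-\rho(\pi_nA,\pi_nA')\to0$ uniformly. So (\ref{clt}) and the uniform continuity of $W$ imply (E).

Conversely, assume (E). By (\ref{D1}), choose $A_n(B)\in\cA_n$ with $\sup_B\rho(\pi_nA_n(B),B)\to0$, and put $y_n(B)=z_n(A_n(B))$. The finite-dimensional distributions of $y_n$ converge to those of $W$, by Lindeberg's theorem, (\ref{D2}) and $a_n\to0$. By (E), $y_n$ is asymptotically $\rho$-equicontinuous. Hence $W$ has the required version \cite[Theorems 1.5.4 and 1.5.7]{VW}.

Let $\cB^l$ be a finite $1/l$-net of $\cB$. For large $n$, Strassen's theorem couples the restrictions of $y_n$ and $W$ to $\cB^l$ within $1/l$, with probability at least $1-1/l$. Conditional distributions extend this to a coupling of the sample and $W$. Use it with $l=l_n\to\infty$ slowly. If $B\in\cB^{l_n}$ is closest to $\pi_nA$, then $\rho_n(A,A_n(B))\to0$ uniformly in $A$. So all three terms on the right of
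\[
|z_n(A)-W(\pi_nA)|\le|z_n(A)-y_n(B)|+|y_n(B)-W(B)|+|W(B)-W(\pi_nA)|
\]
tend to $0$ in probability, uniformly in $A$.
\end{proof}

The next lemma compares $z_n$ and $W_n$ in both directions. Its proof uses interpolation with a smooth maximum, as in \cite{Ch}, and the stability of the associated weights under small shifts, as in \cite{CCK}.

\begin{lemma}\label{le2}
Let $\cF$ be finite, with $J$ members, and put $\ell=k^{-1/2}\log(2J)$. Then
\[
\E\|z_n\|_\cF\le L(\E\|W_n\|_\cF+\ell),\qquad\E\|W_n\|_\cF\le L(\E\|z_n\|_\cF+\ell+\sqrt{a_n}).
\]
\end{lemma}

\begin{proof}
Let $T=\cF\cup(-\cF)$. For $x\in\R^T$ put $\Phi(x)=k^{-1/2}\log\sum_f\exp(\sqrt k\,x_f)$, so that $0\le\Phi(x)-\max_fx_f\le\ell$. With probability weights $w_f(x)$ proportional to $\exp(\sqrt k\,x_f)$,
\[
\Phi''(x)[h,h]=\sqrt k\,\min_{b\in\R}\sum_fw_f(x)(h_f-b)^2 .
\]
If $\max_f|h_f|\le k^{-1/2}$ and $|\vartheta|\le1$, then $w_f(x+\vartheta h)/w_f(x)\in[e^{-2},e^2]$. Taylor's formula therefore gives
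\begin{equation}\label{tay}
e^{-2}\Phi''(x)[h,h]\le\Phi(x+h)+\Phi(x-h)-2\Phi(x)\le e^2\Phi''(x)[h,h].
\end{equation}

Let $h=(k^{-1/2}f(X))_{f\in T}$, where $X$ has law $P$. Let $Y_s$ be a compound Poisson process of rate $n$ with jumps distributed as $\sigma_1h$. Let $Z_s$ be an independent Brownian motion in $\R^T$ with covariance matrix $n\E hh^\top$. Thus $Z_1$ has the law of $(W_n(f))_{f\in T}$. For $U_s=Y_s+\lambda Z_{1-s}$, and with $h$ independent of $U_s$,
\[
\frac{\mathrm d}{\mathrm ds}\E\Phi(U_s)=\frac n2\,\E\bigl\{\Phi(U_s+h)+\Phi(U_s-h)-2\Phi(U_s)-\lambda^2\Phi''(U_s)[h,h]\bigr\}.
\]
The differentiation is legitimate because the derivatives of $\Phi$ are bounded. By (\ref{tay}), the right side is non-positive for $\lambda=e$ and non-negative for $\lambda=1/e$. Hence $\E\Phi(Z_1/e)\le\E\Phi(Y_1)\le\E\Phi(eZ_1)$, and so
\[
e^{-1}\E\|W_n\|_\cF-\ell\le\E\|Y_1\|_\cF\le e\,\E\|W_n\|_\cF+\ell .
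\]
By (\ref{poi}), $\E\|Y_1\|_\cF$ and $\E\|R_n\|_\cF$ agree within a factor $2$. Now use (\ref{sym}).
\end{proof}

\begin{lemma}\label{le3}
Assume \textup{(T)}, and either \textup{(G)} or \textup{(E)}. Then $\log|\cN_n(\eta)|=o(\sqrt k)$ for every $\eta>0$.
\end{lemma}

\begin{proof}
Otherwise $|\cN_n(\eta)|\ge\exp(2\theta\sqrt k)$ along a subsequence, for all sufficiently small $\theta>0$. Fix $\delta>0$. By (T), for large $n$ in this subsequence, $\cN_n(\eta)$ has a subclass of diameter at most $\delta$ with exactly $\lceil\exp(\theta\sqrt k)\rceil$ members. Let $\cF$ consist of the functions $1_A-1_{A_0}$, where $A$ runs through the subclass and $A_0$ is one of its members. Sudakov's inequality \cite[Theorem 3.18]{LT} gives
\[
\E\|W_n\|_\cF\ge c\,(\eta k^{-1/2}\cdot\theta\sqrt k)^{1/2}=c\sqrt{\eta\theta}.
\]
As $\delta$ is arbitrary, (G) fails. By Lemma \ref{le2}, also $\limsup_n\omega_n(\delta)\ge cL^{-1}\sqrt{\eta\theta}-\theta$. This bound is positive for small $\theta$ and does not depend on $\delta$. So (E) fails too.
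\end{proof}

\begin{lemma}\label{le4}
For every $m\ge1$,
\[
\Pb\Bigl(\sup_{D\in\cD_n(\eta)}\Psi_n(D)\ge m\Bigr)\le\beta_n(m,\eta).
\]
Conversely, if $H_n(\eta)\le m/100$, then $\beta_n(m,\eta)\le2^{1-m}$.
\end{lemma}

\begin{proof}
The first assertion is a union bound, since $\binom njP^j(G_j)\le k^jP_n^j(G_j)/j!$.

For the second, we run the fragment argument of \cite{PP} for a Poisson process. Call a finite list of points \emph{crowded} if at least $m$ of its entries lie in one $D\in\cD_n(\eta)$. Let $\xi$ be a Poisson process with intensity $16kP_n$. For $m/2\le j\le m$, let $G_j(\xi)$ be the set of $(x_1,\dots,x_j)\in V_n^j$ such that $(\xi,x_1,\dots,x_j)$ is crowded, but ceases to be so when any one $x_i$ is deleted. Put $G_j(\xi)=\emptyset$ for $j<m/2$.

Suppose that $\sup_D\xi(D)\le m/2$. Any $m$-tuple from a set $D\in\cD_n(\eta)$ has a minimal subtuple whose addition makes $\xi$ crowded, and this subtuple has at least $m/2$ entries. So the $G_j(\xi)$ then form an $m$-cover. By subadditivity, $\E\sup_D\xi(D)\le17H_n(\eta)$. Hence they form an $m$-cover with probability at least $0.66$.

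By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, $(16k)^j\E P_n^j(G_j(\xi))/j!$ is the expected number of sets of $j$ entries of $\xi$ with the following property: $\xi$ is crowded, and deleting any one of these entries destroys that. If $\xi$ is crowded, fix $m$ entries that lie in one $D$. Every entry whose deletion destroys crowdedness is among them. So the number in question is at most $\binom mj$, and
\[
\E\sum_j\frac{k^j}{j!}P_n^j(G_j(\xi))\le\sum_{m/2\le j\le m}\binom mj16^{-j}\le2^{-m}.
\]
The sum is thus at most $2^{1-m}$ with probability at least $1/2$. Some realization of $\xi$ has both properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Lemma \ref{le4} shows at once that (C) implies (B). Assume (B). Given $\theta$, take a corresponding $\eta$; by monotonicity we may suppose $\eta\le\theta$. On $\cD_n(\eta)$ we have
\begin{equation}\label{cent}
|z_n(D)-k^{-1/2}\Psi_n(D)|\le\eta .
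\end{equation}
By Lemma \ref{le4}, $\Pb(\|z_n\|_{\cD_n(\eta)}>2\theta)\to0$. Now (\ref{med}) and (\ref{cent}) give $\limsup_nk^{-1/2}H_n(\eta)\le5\theta$. So (C) holds.

We next prove that, under (T), condition (E) is equivalent to (G) and (C) together. Let
\[
\cF_n(\delta,\eta)=\{1_A-1_{A'}:A,A'\in\cN_n(\eta),\ \rho_n(A,A')\le\delta\}.
\]
Under either (E) or (G), Lemma \ref{le3} shows that Lemma \ref{le2} applies to this class with $\ell\to0$.

Assume (E). Then $\E\|W_n\|_{\cF_n(\delta,\eta)}\le L\omega_n(\delta)+o(1)$, which gives (G). The indicators of the sets in $\cD_n(\eta)$ are the absolute values of the functions in $\cF_n(\eta k^{-1/2})$. So (\ref{cent}) and (\ref{sym}) give
\[
k^{-1/2}H_n(\eta)\le\eta+8\omega_n(\eta k^{-1/2})+4\sqrt{a_n}=\eta+o(1),
\]
and (C) follows.

Assume (G) and (C). By maximality, each $A\in\cA_n$ is within $\eta k^{-1/2}$ of some $\bar A\in\cN_n(\eta)$, and then $|z_n(A)-z_n(\bar A)|\le k^{-1/2}\Psi_n(A\triangle\bar A)+\eta$. Hence, by Lemma \ref{le2}, for large $n$,
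\[
\omega_n(\delta)\le L\,\E\|W_n\|_{\cF_n(2\delta,\eta)}+2k^{-1/2}H_n(\eta)+2\eta+o(1).
\]
Letting $n\to\infty$, then $\delta\downarrow0$ and then $\eta\downarrow0$ gives (E).

Part (i) now follows from Lemma \ref{le1}, because a derivative implies (T). Sufficiency in (ii) follows from (i) and Proposition \ref{pr1}(i). If (T) fails, then $N_n(r)\to\infty$ along a subsequence, for some $r$, and no further subsequence has a derivative. If (E) fails, then $\omega_n(\delta_n)$ is bounded away from $0$ along a subsequence, for some $\delta_n\to0$. By Lemma \ref{le1}, the central limit theorem then holds along no further subsequence. This proves necessity in (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Statement (a) says that $z_n(A)-z_n(\tau_n^{-1}B)\to0$ in probability, uniformly over the pairs with $\rho(\tau_nA,B)\le\gamma_n^2$. Here $\gamma_n\to0$ is a Hausdorff distance, and it is understood that every $A\in\cA_n$ belongs to such a pair. Statement (b) says that $z_n\circ\tau_n^{-1}$ converges weakly to the continuous process $W$ on $\cB$.

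Since $Q_n\to Q$ in total variation, $\rho_n(\tau_n^{-1}\cdot,\tau_n^{-1}\cdot)-\rho\to0$ uniformly. So the enlarged classes satisfy (T). If they satisfy (E), then (a) is immediate, and (b) follows as in the proof of Lemma \ref{le1}. Conversely, (b) gives asymptotic equicontinuity on $\tau_n^{-1}\cB$, and (a) transfers it to the enlarged classes. Finally, under (T), condition (E) is equivalent to (G) and (B).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Condition (\ref{trunc}) implies (T), since the integrand is monotone. For the metric $\rho_n^{1/2}$, the packing number of $\cN_n(\eta)$ at distance $x$ is at most $N_n(x^2/2)$, and it is constant for $x\le x_n:=\eta^{1/2}k^{-1/4}$. By Dudley's bound \cite[Corollary 2.2.8]{VW}, the expectation in (G) is, for large $n$, at most
\[
L\int_{x_n/2}^{\sqrt\delta}\sqrt{\log N_n(x^2/2)}\dd x .
\]
So (G) holds.

Let $J=N_{[\,],n}(\eta k^{-1/2})$. A set $A\triangle A'\in\cD_n(\eta)$ is contained in $U=(\overline A\cup\overline{A'})\setminus(\underline A\cap\underline{A'})$, and $P_n(U)\le3\eta k^{-1/2}$. There are at most $J^2$ such sets $U$. With $m=\lceil\theta\sqrt k\rceil$, the cover $G_m=\bigcup U^m$ gives
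\[
\beta_n(m,\eta)\le J^2(3\eta\sqrt k)^m/m!\le J^2(3e\eta/\theta)^m .
\]
By (\ref{one}), this tends to $0$ if $\eta$ is small enough.
\end{proof}

Let $\Delta_n(j)$ be the number of traces of $\cA_n$ on $j$ independent observations from $P$. The next lemma uses a large auxiliary sample, a device familiar from the theory of $\varepsilon$-nets \cite{KPW}.

\begin{lemma}\label{le5}
For every integer $M\ge2$,
\[
H_n(\eta)\le\frac{M\eta\sqrt k+2\,\E\log\Delta_n(Mn)}{\log(M+1)-1}.
\]
\end{lemma}

\begin{proof}
Draw $n$ blocks of $M$ observations, and obtain $X_i$ by choosing one member of block $i$ at random. Let $c_i(D)$ count the members of block $i$ in $D$, and put $\Psi'(D)=\sum_ic_i(D)$ and $\lambda=\log(M+1)$. Given the blocks, the expectation of $e^{\lambda\Psi_n(D)}$ is $\prod_i(1+c_i(D))\le e^{\Psi'(D)}$. The class $\cD_n(\eta)$ has at most $\Delta_n(Mn)^2$ traces on the blocks. So Jensen's inequality gives
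\[
\E\sup_D\{\lambda\Psi_n(D)-\Psi'(D)\}\le2\,\E\log\Delta_n(Mn).
\]
The process $\Psi'-\Psi_n$ is independent of $\Psi_n$, and its mean is at most $M\eta\sqrt k$ on $\cD_n(\eta)$. By Jensen's inequality again, the left side is at least $(\lambda-1)H_n(\eta)-M\eta\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
(i) Let the dimension be $t\le\Lambda\sqrt k/\log k$. By Sauer's lemma, there are at most $(1+j)^t$ traces when $j$ observations fall in $V_n$. Hence $\E\log\Delta_n(Mn)\le t\log(1+Mk)$, and Lemma \ref{le5} gives
\[
\limsup_nk^{-1/2}H_n(\eta)\le\frac{M\eta+2\Lambda}{\log(M+1)-1}.
\]
Letting $\eta\downarrow0$ and then $M\to\infty$ proves (C).

(ii) Work along a subsequence on which $t_n\log k/\sqrt k\to\infty$, and take $\cA_n=\{\emptyset\}$ for other $n$. Put
\[
t=\min\bigl(t_n,\lceil\sqrt{k/\log k}\,\rceil\bigr),\qquad\Lambda=t\log k/\sqrt k,\qquad r=\lceil\sqrt k/t\rceil,\qquad\lambda=r/\Lambda .
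\]
Then $\Lambda\to\infty$, $r\sim(\log k)/\Lambda$ and $\sqrt k\le tr\le2\sqrt k$. Choose $t$ groups of $\lceil k^{1/3}\rceil$ cells in $V_n$, all disjoint and each of $P_n$-measure $\lambda/k$. This is possible for large $n$, as their total measure tends to $0$. Let $\cA_n$ consist of all unions of at most $t$ cells.

The VC dimension is at most $t$, and each set has $P_n$-measure at most $2/(\Lambda\sqrt k)$. So $\{\emptyset\}$ is a derivative. For each $\eta$, the class $\cN_n(\eta)$ is eventually a singleton, which gives (G), and eventually $\cA_n\subset\cD_n(\eta)$.

In a sample of Poisson size with mean $n$, the cell counts are independent. Each equals $r$ with probability
\[
e^{-\lambda}\lambda^r/r!\ge\exp(-r/\Lambda-r\log\Lambda)=k^{-o(1)}.
\]
So any given group contains a cell with $r$ points, with probability tending to one. Choose the fullest cell in each group. By (\ref{poi}), $H_n(\eta)\ge(\frac12-o(1))tr\ge(\frac12-o(1))\sqrt k$. Thus (C) fails.
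\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
\emph{Sufficiency.} Conditions (T) and (G) are immediate. By Pajor's lemma \cite{Paj}, the number of traces on a sample is at most the number of shattered subsamples. Fix $\theta>0$. By (\ref{S}), $q_{\varepsilon_n}(m)\le\theta^m/m!$ for $m\ge m_0$ and large $n$. Therefore
\[
\E\Delta_n(2n)\le\sum_{m\ge0}\frac{(2k)^m}{m!}q_{\varepsilon_n}(m)\le(1+2k)^{m_0}+\exp\bigl(2\sqrt{2k\theta}\bigr).
\]
Hence $\E\log\Delta_n(2n)=o(\sqrt k)$, and Lemma \ref{le5} with $M=2$ gives (C). Now apply Theorem \ref{th1}.

\emph{Necessity.} Call a sequence of pairs $(n,\varepsilon)$ \emph{admissible} if $\varepsilon\to0$ and $nP(V_\varepsilon)\to\infty$. It has a subsequence with $n$ strictly increasing, and this can be completed to a full sequence of bandwidths with $k_n\to\infty$. By the proof of Theorem \ref{th1}, (T) and (E) therefore hold along every admissible sequence. The condition on $N_\varepsilon$ follows.

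If (\ref{G0}) failed, there would be $\varepsilon_j\to0$, $\delta_j\to0$ and finite classes $\cF^j$ of differences $1_A-1_{A'}$ with $\rho_{\varepsilon_j}(A,A')\le\delta_j$, such that $\E\|W_{\varepsilon_j}\|_{\cF^j}$ is bounded away from $0$. Choose the sample sizes so large that $\ell\to0$ in Lemma \ref{le2}. That lemma then contradicts (E).

It remains to prove (\ref{S}). Let $v_\varepsilon(j)$ be the expected size of a largest shattered subsample of $j$ independent points with law $P_\varepsilon$. We first show that
\begin{equation}\label{v}
v_\varepsilon(j)/\sqrt j\to0\qquad\text{as }j\to\infty,\ \varepsilon\to0 .
\end{equation}
Take $n=\lceil2j/P(V_\varepsilon)\rceil$, so that $2j\le k\le2j+1$. Let $S$ index a largest shattered subsample of $X_1,\dots,X_n$. For large $j$, at least $j$ observations fall in $V_\varepsilon$ with probability at least $1/2$. So $v_\varepsilon(j)\le2\E|S|$. Approximate $\cA_\varepsilon$ by a $\delta$-net. The maximal inequality for random signs and Jensen's inequality give
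\[
\frac{|S|}2=\E_\sigma\sup_{A\in\cA_\varepsilon}\sum_{i\in S}\sigma_i1_A(X_i)\le\sqrt{2|S|\log N_\varepsilon(\delta)}+\sqrt k\,\E_\sigma\|R_n\|_{\cF_n(\delta)}.
\]
Thus $\E|S|\le8\log N_\varepsilon(\delta)+4\sqrt k\,\E\|R_n\|_{\cF_n(\delta)}$. Now (\ref{v}) follows from (T), (E) and (\ref{sym}).

Fix $0<\theta<1$. By (\ref{v}), there are $j_0$ and $\varepsilon_0$ such that $v_\varepsilon(j)\le\min(j,j_0+\theta\sqrt j)$ for all $j$ and all $\varepsilon\le\varepsilon_0$. For such an $\varepsilon$, draw $M$ points from $P_\varepsilon$. Let $\mathcal H$ be the family of shattered index sets, and put $Z(\lambda)=\sum_{I\in\mathcal H}\lambda^{|I|}$ for $0<\lambda\le1$.

Choose $I\in\mathcal H$ with probability $\lambda^{|I|}/Z(\lambda)$. Since $\mathcal H$ is closed under taking subsets, the conditional probability that $i\in I$, given $I\cap\{1,\dots,i-1\}$, is at most $\lambda$. So $I$ can be coupled inside a random set that contains each index independently with probability $\lambda$. (This is the usual domination of hard-core models; cf.\ \cite{GK}.) The mean size of $I$ is $\lambda Z'(\lambda)/Z(\lambda)$. Averaging over the points and using concavity, we obtain
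\[
\E\frac{\lambda Z'(\lambda)}{Z(\lambda)}\le\min\bigl(M\lambda,\ j_0+\theta\sqrt{M\lambda}\bigr).
\]
Integration against $\mathrm d\lambda/\lambda$ gives, for $1\le t\le M$,
\[
\E\log Z(t/M)\le1+j_0\log t+2\theta\sqrt t .
\]
By the strong law for $U$-statistics, the terms of $Z(t/M)$ with $|I|=m$ have a sum that tends a.s.\ to $t^mq_\varepsilon(m)/m!$ as $M\to\infty$. Since $Z\ge1$, Fatou's lemma yields
\[
t^mq_\varepsilon(m)/m!\le\exp\bigl(1+j_0\log t+2\theta\sqrt t\bigr).
\]
Take $t=(m/\theta)^2$ and use $m!\le m^m$. Then $m\,q_\varepsilon(m)^{1/m}\le e^3\theta^2$ for all $\varepsilon\le\varepsilon_0$ and all $m$ exceeding a bound that depends only on $j_0$ and $\theta$. This proves (\ref{S}).
\end{proof}

\end{document}
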